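\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage[a4paper,margin=1.15in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{Prop}[theorem]{Proposition}
\newtheorem{Lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[Alternating-sign Moran measures: a short proof]
{A short proof of the spectrality criterion for alternating-sign Moran measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $b_k\ge n_k\ge2$ be integers, and let $\mu$ be the equal-weight Moran
measure whose maps at level $k$ are $x\mapsto(-1)^db_k^{-1}(x+d)$,
$0\le d<n_k$. For bounded $\{b_k\}$ and even $n_k$, Luo, Mao and Liu showed
that the conditions $2\mid b_2$, $n_2\mid 2b_2$ and $n_k\mid b_k$ $(k\ge3)$
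make $\mu$ spectral, and that they are necessary when $4$ divides every $n_k$.
We give a short, self-contained proof of both statements. A reflection symmetry
factors $\mu$ into uniform measures on arithmetic progressions. Sufficiency then
rests on a count of zeros among four points, and necessity on one divisibility
test for a pair of factors. The necessity proof does not need $\{b_k\}$ to be
bounded.
\end{abstract}

\maketitle

\section{Introduction}

Let $\mu$ be a compactly supported Borel probability measure on $\R$, and put
$e_\lambda(x)=e^{2\pi i\lambda x}$. If $\{e_\lambda:\lambda\in\Lambda\}$ is an
orthonormal basis of $L^2(\mu)$, then $\Lambda$ is a \emph{spectrum} and $\mu$
is \emph{spectral}. The subject began with Fuglede's question about Lebesgue
measure on a domain \cite{Fuglede}. It reached fractal measures when Jorgensen
and Pedersen \cite{JP} found a spectrum for a Cantor measure of ratio $1/4$.

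Strichartz \cite{Strichartz} let the ratio and the digits depend on the level,
which leads to Moran measures. For consecutive digits, spectrality is a matter
of divisibility: see An and He \cite{AH} for sufficiency, and Deng and Li
\cite{DL} and An, Li and Zhang \cite{ALZ} for necessity. Self-similar measures
whose ratios alternate in sign were classified, for an even number of
consecutive digits, by Wu \cite{Wu}, and periodic sign patterns were treated by
Liu and Wang \cite{LW}. Luo, Mao and Liu \cite{LML} studied the following
system, which has both features. Here and below, $D_m=\{0,1,\ldots,m-1\}$.

\begin{Def}\label{def}
Given integers $b_k\ge n_k\ge2$ $(k\ge1)$, the associated
\emph{alternating-sign Moran system} consists of the maps
\[
 \phi_{k,j}(x)=(-1)^jb_k^{-1}(x+j),\qquad j\in D_{n_k},\quad k\ge1 .
\]
\end{Def}

The three theorems below are theirs, except that \cite{LML} assumes
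boundedness in both directions of Theorem \ref{thm3}.

\begin{theorem}\label{thm1}
Exactly one uniformly bounded sequence of nonempty compact sets $E_k$ satisfies
$E_k=\bigcup_{j}\phi_{k,j}(E_{k+1})$ for all $k$. Exactly one sequence of
probability measures $\mu_k$ satisfies $\supp\mu_k=E_k$ and
$\mu_k=n_k^{-1}\sum_j\mu_{k+1}\circ\phi_{k,j}^{-1}$ for all $k$.
\end{theorem}

The Moran measure of the system is $\mu=\mu_1$.

\begin{theorem}\label{thm2}
Let $\{b_k\}$ be bounded and let every $n_k$ be even. If
\begin{equation}\label{cond}
 2\mid b_2,\qquad n_2\mid 2b_2,\qquad n_k\mid b_k\quad(k\ge3),
\end{equation}
then $\mu$ is spectral.
\end{theorem}

\begin{theorem}\label{thm3}
Let every $n_k$ be divisible by $4$. If $\mu$ is spectral, then $n_2\mid2b_2$
and $n_k\mid b_k$ for all $k\ge3$. The converse holds when $\{b_k\}$ is bounded.
\end{theorem}

Our aim is a short proof that uses no outside result on spectral measures. It
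has three steps.

The first is a factorization of $\mu$. In \cite{LML} it is found, up to an
affine change of variable, from a recursion of rank-one matrices. We read it off
from a reflection symmetry, as Liu and Wang \cite[Section 2]{LW} did in the
self-similar case.

The second is sufficiency. The proof in \cite{LML} separates several cases and
invokes theorems on Moran Bernoulli convolutions, on integral periodic zero
sets, and on weak limits of tails. We group the factors into blocks whose digits
are complete residue systems, and check directly that the Fourier transform of
a tail cannot vanish at all of four consecutive points near the origin (Lemma
\ref{four}). The passage from there to a spectrum is known, and we include it.
It combines the dominated convergence argument of Strichartz \cite{Strichartz}
with the shifting of frequencies used by Dutkay, Haussermann and Lai \cite{DHL}
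and by An, Fu and Lai \cite{AFL}.

The third is necessity. The proof in \cite{LML} transfers spectrality to the
successive tails of a convolution with rational scales, follows a spectrum
through three levels, and treats parity separately. We keep two of its
ingredients and reprove them. Lemma \ref{select} is the Bessel equality argument
of \cite{DL} and \cite[Lemma 5.1]{LML}; Zhou \cite{Zhou} has recently used it
to remove Lebesgue measure on a cube from an arbitrary spectral convolution.
Proposition \ref{pair} adapts \cite[Proposition 5.3(i)]{LML}. The gain comes
from leaving the rest of the convolution arbitrary. Then two factors can be
compared wherever they stand, and two comparisons at each level prove the
theorem. Tails, rational scales, the three-level argument and the parity
argument are no longer needed.

Section \ref{s2} records two standard lemmas. Theorems \ref{thm1}, \ref{thm2}
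and \ref{thm3} are proved in Sections \ref{s3}, \ref{s4} and \ref{s5}.

\section{Preliminaries}\label{s2}

All measures are compactly supported Borel probability measures on $\R$. We
write $\delta_A$ for the uniform measure on a finite set $A$, and
\[
 \widehat\omega(t)=\int e_t\,d\omega,\qquad
 Q_{\Lambda,\omega}(t)=\sum_{\lambda\in\Lambda}|\widehat\omega(t+\lambda)|^2 .
\]
A countable set $\Lambda$ is a \emph{bi-zero set} of $\omega$ if
$\widehat\omega(\lambda-\lambda')=0$ for all distinct
$\lambda,\lambda'\in\Lambda$, that is, if the $e_\lambda$ are orthonormal. A
translate of a spectrum is a spectrum. Dilating $\omega$ by $s\ne0$ dilates its
spectra by $s^{-1}$.

\begin{Lem}[\cite{JP}]\label{JP}
\begin{enumerate}[\rm(i)]
\item If $\Lambda$ is a bi-zero set of $\omega$, then $Q_{\Lambda,\omega}\le1$.
If moreover $Q_{\Lambda,\omega}=1$ on a dense set, then $\Lambda$ is a spectrum.
\item $\Lambda$ is a spectrum of $\omega$ if and only if
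$Q_{\Lambda,\omega}\equiv1$.
\end{enumerate}
\end{Lem}

\begin{proof}
For a bi-zero set, $Q_{\Lambda,\omega}(t)\le1$ is Bessel's inequality for
$e_{-t}$, with equality exactly when $e_{-t}$ is in the closed span of the
$e_\lambda$. The map $t\mapsto e_t$ is continuous into $L^2(\omega)$, and its
values span a dense subspace. This gives (i) and the forward half of (ii). If
$Q_{\Lambda,\omega}\equiv1$, then taking $t\in-\Lambda$ shows that $\Lambda$ is
a bi-zero set, and (i) applies.
\end{proof}

\begin{Lem}\label{mask}
Let $s\ne0$ and $m\ge1$.
\begin{enumerate}[\rm(i)]
\item The zero set of $\widehat\delta_{sD_m}$ is $(sm)^{-1}(\Z\setminus m\Z)$.
\item If $A\subset\Z$ is a complete residue system modulo $m$, then
$(sm)^{-1}D_m$ is a spectrum of $\delta_{sA}$.
\end{enumerate}
\end{Lem}

\begin{proof}
Part (i) is the sum of a geometric series. Part (ii) is the unitarity of the
Fourier matrix $m^{-1/2}(e^{2\pi iaj/m})_{a\in A,\,j\in D_m}$.
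\end{proof}

\section{Existence and uniqueness of the measure}\label{s3}

\begin{proof}[Proof of Theorem \ref{thm1}]
By induction on $l$,
\begin{equation}\label{comp}
 \phi_{k,j_k}\circ\cdots\circ\phi_{l,j_l}(x)
 =\sum_{r=k}^l\frac{(-1)^{j_k+\cdots+j_r}j_r}{b_k\cdots b_r}
 \pm\frac{x}{b_k\cdots b_l}.
\end{equation}
Since $\sum_{r\ge k}(b_r-1)/(b_k\cdots b_r)=1$, the sums in \eqref{comp}
converge uniformly to a continuous map
$\pi_k:\prod_{r\ge k}D_{n_r}\to[-1,1]$. Let $E_k$ be its image. Take
independent random variables $J_r$, uniform on $D_{n_r}$, and let $\mu_k$ be the
law of $X_k=\pi_k(J_k,J_{k+1},\ldots)$. Cylinders have positive probability, so
$\supp\mu_k=E_k$. Both recursions follow from the identity
\begin{equation}\label{rec}
 X_k=\phi_{k,J_k}(X_{k+1}),
\end{equation}
which holds for every digit sequence, and in which $J_k$ is independent of
$X_{k+1}$.

Suppose that compact sets $E'_k\subset[-M,M]$ also solve the set recursion.
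Iterating it and using \eqref{comp}, we see that the Hausdorff distance from
$E'_k$ to $E_k$ is at most $(M+1)/(b_k\cdots b_l)$ for every $l$. So
$E'_k=E_k$. Likewise, if measures $\mu'_k$ on $E_k$ solve the measure recursion,
then for every $l$ the measure $\mu'_k$ is the law of a variable within
$2/(b_k\cdots b_l)$ of $X_k$. So $\mu'_k=\mu_k$.
\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{s4}

From now on $n_k=2p_k$ is even. Put $B_0=1$, $B_k=b_1\cdots b_k$, and
\[
 \eta_k=\delta_{2B_k^{-1}D_{p_k}}\quad(k\ge1),\qquad
 a_k=b_k(n_{k-1}-1)-1,\quad \tau_k=\delta_{-a_kB_k^{-1}D_2}\quad(k\ge2).
\]
Define the blocks $\rho_k=\eta_k*\tau_k$ for $k\ge2$, and let
$\nu_k=\eta_1*\rho_2*\cdots*\rho_k$, with $\nu_1=\eta_1$.

\begin{Prop}\label{factor}
There are measures $\nu_{>k}$ $(k\ge1)$ such that
\[
 \mu=\nu_k*\nu_{>k},\qquad \nu_{>k}=\rho_{k+1}*\nu_{>k+1},\qquad
 \supp\nu_{>k}\subset[-B_{k-1}^{-1},B_{k-1}^{-1}].
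\]
\end{Prop}

\begin{proof}
Write $J_k=2I_k+\epsilon_k$, where $I_k\in D_{p_k}$ and $\epsilon_k\in D_2$ are
independent and uniform. Then \eqref{rec} reads
\[
 b_kX_k+\tfrac12=(-1)^{\epsilon_k}\bigl(X_{k+1}+2I_k+\tfrac12\bigr).
\]
The right side is symmetric in law, so $-X_k$ has the law of $X_k+b_k^{-1}$, for
every $k$. Also $-2I_k$ has the law of $2I_k-n_k+2$. Hence, given
$\epsilon_k=1$, the variable $b_kX_k=-X_{k+1}-2I_k-1$ has the law of
$X_{k+1}+2I_k-a_{k+1}/b_{k+1}$. Given $\epsilon_k=0$, it equals $X_{k+1}+2I_k$.
Dividing by $B_k$, we find that the laws $\sigma_k$ of $X_k/B_{k-1}$ satisfy
\[
 \sigma_k=\eta_k*\tau_{k+1}*\sigma_{k+1},\qquad \sigma_1=\mu .
\]
So $\nu_{>k}=\tau_{k+1}*\sigma_{k+1}$ satisfies both identities. Points of its
support have modulus at most
$a_{k+1}/B_{k+1}+1/B_k\le n_k/B_k\le 1/B_{k-1}$.
\end{proof}

The bound on the support gives
\begin{equation}\label{lip}
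 |\widehat\nu_{>k}(t)-\widehat\nu_{>k}(t')|\le\frac{2\pi|t-t'|}{B_{k-1}} .
\end{equation}
In particular, $\widehat\nu_{>k}\to1$ and $\widehat\nu_k\to\widehat\mu$
pointwise. Note also that $B_k$ is a period of $\widehat\nu_k$.

In the rest of this section we assume the hypotheses of Theorem \ref{thm2}. Thus
$b_k$ is even and $a_k$ is odd for all $k\ge2$.

\begin{Lem}\label{extend}
For $k\ge2$, every spectrum $F$ of $\nu_{k-1}$ is contained in a spectrum of
$\nu_k$.
\end{Lem}

\begin{proof}
We have $\rho_k=\delta_{B_k^{-1}A}$ with $A=2D_{p_k}\cup(2D_{p_k}-a_k)$, a
complete residue system modulo $n_k$. By Lemma \ref{mask},
$L=(B_k/n_k)D_{n_k}$ is a spectrum of $\rho_k$. By \eqref{cond}, $B_k/n_k$ is a
period of $\widehat\nu_{k-1}$: it is a multiple of $B_{k-1}$ if $k\ge3$, and of
the period $B_1/2$ of $\widehat\eta_1$ if $k=2$. Hence
\[
 \sum_{\lambda\in F}\sum_{\ell\in L}|\widehat\nu_k(t+\lambda+\ell)|^2
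 =\sum_{\lambda\in F}|\widehat\nu_{k-1}(t+\lambda)|^2
  \sum_{\ell\in L}|\widehat\rho_k(t+\lambda+\ell)|^2=1 .
\]
Taking $t\in-(F+L)$ shows that the sums $\lambda+\ell$ are distinct. By Lemma
\ref{JP}, $F+L\supset F$ is a spectrum of $\nu_k$.
\end{proof}

\begin{Lem}\label{four}
For $k\ge2$ and $x\in\R$, some $y\in(x+\Z)\cap(-2,2)$ satisfies
$\widehat\rho_j(B_ky)\ne0$ for all $j>k$.
\end{Lem}

\begin{proof}
If $x\in\Z$, take $y=0$. Let $x\notin\Z$. For $j>k$ the zeros of
$\widehat\eta_j$ lie in $(B_j/n_j)\Z\subset B_k\Z$, so only the factors $\tau_j$
matter. We must therefore avoid the sets
\[
 Z_j=\{y:\widehat\tau_j(B_ky)=0\}
 =\frac{b_{k+1}\cdots b_j}{a_j}\Bigl(\Z+\frac12\Bigr),\qquad j>k .
\]
Put $b=b_{k+1}$, an even number. We make three observations.
\begin{enumerate}[(a)]
\item If two points of $Z_{k+1}$ differ by an integer $m$, then
$b\mid a_{k+1}m$. As $a_{k+1}\equiv-1\pmod b$, this gives $b\mid m$.
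\item If two points of $Z_{k+2}$ differ by an integer $m$, then
$bb_{k+2}\mid a_{k+2}m$. As $a_{k+2}$ is odd, this gives $4\mid m$.
\item For $j\ge k+3$, the set $Z_j$ misses $[-b/2,b/2]$, because
$a_j<b_{j-1}b_j$.
\end{enumerate}
If $b\ge4$, then at most two of the four points of $x+\Z$ in $(-2,2)$ are
excluded. If $b=2$, then $n_{k+1}=2$ and $a_{k+2}=b_{k+2}-1$, so $Z_{k+2}$ also
misses $[-1,1]$. In this case at most one of the two points of $x+\Z$ in
$(-1,1)$ is excluded.
\end{proof}

Boundedness is used only to make this uniform in $k$.

\begin{Lem}\label{uniform}
There is $c\in(0,1)$ such that, for every $k\ge2$, each coset of $B_k\Z$ in $\R$
contains a point where $|\widehat\nu_{>k}|\ge c$.
\end{Lem}

\begin{proof}
Write
\[
 \widehat\nu_{>k}(B_ky)=P_k(y)\,\widehat\nu_{>k+6}(B_ky),\qquad
 P_k(y)=\prod_{j=k+1}^{k+6}\widehat\rho_j(B_ky).
\]
For $|y|\le2$, \eqref{lip} gives
$|\widehat\nu_{>k+6}(B_ky)|\ge1-4\pi/2^5>1/2$. By Lemma \ref{four}, the
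continuous function
\[
 x\longmapsto\max_{m\in\{-2,-1,0,1\}}|P_k(x+m)|
\]
has a positive minimum on $[0,1]$. Since $P_k$ is determined by the bounded
integers $b_j,n_j$ with $k\le j\le k+6$, only finitely many different functions
$P_k$ occur. Let $2c$ be the least of their minima.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
We choose indices $k_0<k_1<\cdots$ and finite sets
$\Lambda_0\subset\Lambda_1\subset\cdots$ such that $\Lambda_i$ is a spectrum of
$\nu_{k_i}$ and
\begin{equation}\label{low}
 |\widehat\nu_{>k_i}(\lambda)|\ge c\qquad(\lambda\in\Lambda_i,\ i\ge1).
\end{equation}
Start with $k_0=1$ and a spectrum $\Lambda_0$ of $\eta_1$, which exists by Lemma
\ref{mask}. Given $\Lambda_{i-1}$, take $k_i>k_{i-1}$ so large that
$|\widehat\nu_{>k_i}|\ge c$ on this finite set. By Lemma \ref{extend}, enlarge
$\Lambda_{i-1}$ to a spectrum of $\nu_{k_i}$, which is finite because
$\nu_{k_i}$ has finite support. By Lemma \ref{uniform}, move each new point by a
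multiple of $B_{k_i}$ to a point where $|\widehat\nu_{>k_i}|\ge c$. As $B_{k_i}$
is a period of $\widehat\nu_{k_i}$, the resulting set $\Lambda_i$ is still a
spectrum of $\nu_{k_i}$.

Since each $\nu_{k_i}$ is a convolution factor of $\mu$, the union
$\Lambda=\bigcup_i\Lambda_i$ is a bi-zero set of $\mu$. Fix $t\in\R$. By
\eqref{lip} and \eqref{low}, for all large $i$ we have
$|\widehat\nu_{>k_i}(t+\lambda)|\ge c/2$ on $\Lambda_i$, and hence
\[
 \mathbf 1_{\Lambda_i}(\lambda)\,|\widehat\nu_{k_i}(t+\lambda)|^2
 \le4c^{-2}\,|\widehat\mu(t+\lambda)|^2\qquad(\lambda\in\Lambda).
\]
The right side is summable over $\Lambda$ by Lemma \ref{JP}(i). The left side
has sum $1$ and tends to $|\widehat\mu(t+\lambda)|^2$ for each $\lambda$.
Dominated convergence gives $Q_{\Lambda,\mu}(t)=1$, so $\Lambda$ is a spectrum
of $\mu$.
\end{proof}

\section{Proof of Theorem \ref{thm3}}\label{s5}

In the next two statements $\beta$ is an arbitrary compactly supported
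probability measure.

\begin{Lem}\label{select}
Let $p\ge2$, and let $\Lambda$ be a spectrum of $\delta_{D_p}*\beta$.
\begin{enumerate}[\rm(i)]
\item If $R\subset\R$ is a set of representatives for $\R/p^{-1}\Z$, then
$\Gamma=\Lambda\cap(R+\Z)$ is a spectrum of $\beta$.
\item If $0\in\Lambda$, then $\Lambda$ meets $p^{-1}+\Z$.
\end{enumerate}
\end{Lem}

\begin{proof}
No two points of $R+\Z$ differ by an element of $p^{-1}\Z\setminus\Z$, the zero
set of $\widehat\delta_{D_p}$. So $\Gamma$ is a bi-zero set of $\beta$. Fix $t$
outside the countable set $\{j/p-\lambda:j\in\Z,\ \lambda\in\Lambda\}$, and
define two $1$-periodic functions of $r$ by
\[
 w(r)=|\widehat\delta_{D_p}(t+r)|^2,\qquad
 x(r)=\sum_{\lambda\in\Lambda\cap(r+\Z)}|\widehat\beta(t+\lambda)|^2 .
\]
Then $\sum_{r\in R}x(r)=Q_{\Gamma,\beta}(t)\le1$, where only countably many
terms are nonzero. This holds for every set of representatives, including one
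that maximizes $x$ on each coset. Since $\sum_{j\in D_p}w(r+j/p)=1$ by Lemma
\ref{mask}(ii), we obtain
\[
 1=Q_{\Lambda,\delta_{D_p}*\beta}(t)
 =\sum_{r\in R}\sum_{j\in D_p}w\Bigl(r+\frac jp\Bigr)\,x\Bigl(r+\frac jp\Bigr)
 \le\sum_{r\in R}\max_{j\in D_p}x\Bigl(r+\frac jp\Bigr)\le1 .
\]
So equality holds for each $r$. On a coset of $p^{-1}\Z$ that meets $\Lambda$,
the weights $w$ are positive by the choice of $t$, and equality forces $x$ to be
constant there. On the other cosets $x=0$. It follows that
$Q_{\Gamma,\beta}(t)=\sum_{r\in R}x(r)=1$, and Lemma \ref{JP}(i) gives (i).

For (ii), take $t$ so close to $0$ that $\widehat\beta(t)\ne0$. Then
$x(1/p)=x(0)\ge|\widehat\beta(t)|^2>0$, so the sum defining $x(1/p)$ is not
empty.
\end{proof}

\begin{Prop}\label{pair}
Let $p,q\ge2$ and $N\ne0$ be integers, and let $s\ne0$ be real. If
$\delta_{NsD_p}*\delta_{sD_q}*\beta$ is spectral, then $q\mid N$.
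\end{Prop}

\begin{proof}
After a dilation we may assume $Ns=1$. Let $\Lambda$ be a spectrum containing
$0$, and suppose that $N/q\notin\Z$. Choose a set $R$ of representatives for
$\R/p^{-1}\Z$ that contains $0$ and misses $N/q+\Z$. To do so, represent the
coset of $N/q$ by $0$ if it contains $0$, and by $N/q+1/p$ otherwise.

By Lemma \ref{select}(i), $\Gamma=\Lambda\cap(R+\Z)$ is a spectrum of
$\delta_{N^{-1}D_q}*\beta$. It contains $0$ and misses $N/q+\Z$. But Lemma
\ref{select}(ii), applied to $N^{-1}\Gamma$ after dilating the measure by $N$,
says that $\Gamma$ meets $N/q+N\Z$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Here every $p_k$ is even. Suppose that $\mu$ is spectral. By Proposition
\ref{factor}, any two of the factors $\eta_1,\eta_2,\tau_2,\eta_3,\tau_3,\ldots$
may be taken as the first two factors in Proposition \ref{pair}. We let the
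second one be $\eta_k=\delta_{sD_{p_k}}$, where $s=2/B_k$.

For $k\ge2$, take $\eta_{k-1}$ as the first factor. Then $N=b_k$, so
$p_k\mid b_k$, that is,
\[
 n_k\mid 2b_k\qquad(k\ge2).
\]
In particular, $b_k$ is even and $a_k$ is odd for all $k\ge2$.

For $k\ge3$, take $\tau_{k-1}$ as the first factor. Then $N=-a_{k-1}b_k/2$ is an
integer, so $n_k\mid a_{k-1}b_k$. Therefore $n_k$ divides
$\gcd(2b_k,\,a_{k-1}b_k)=b_k$.

Conversely, $4\mid n_2$ and $n_2\mid2b_2$ imply $2\mid b_2$. So for bounded
$\{b_k\}$ the converse is a case of Theorem \ref{thm2}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AFL}
L.-X. An, X. Fu, and C.-K. Lai,
\emph{On spectral Cantor--Moran measures and a variant of Bourgain's sum of sine
problem}, Adv. Math. 349 (2019), 84--124.

\bibitem{AH}
L.-X. An and X.-G. He,
\emph{A class of spectral Moran measures},
J. Funct. Anal. 266 (2014), 343--354.

\bibitem{ALZ}
L.-X. An, Q. Li, and M.-M. Zhang,
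\emph{The generalized Fuglede's conjecture holds for a class of Cantor--Moran
measures}, Pacific J. Math. 334 (2025), 189--209.

\bibitem{DL}
Q.-R. Deng and M.-T. Li,
\emph{Spectrality of Moran-type self-similar measures on $\R$},
J. Math. Anal. Appl. 506 (2022), Paper No.~125547.

\bibitem{DHL}
D.~E. Dutkay, J. Haussermann, and C.-K. Lai,
\emph{Hadamard triples generate self-affine spectral measures},
Trans. Amer. Math. Soc. 371 (2019), 1439--1481.

\bibitem{Fuglede}
B. Fuglede,
\emph{Commuting self-adjoint partial differential operators and a group
theoretic problem}, J. Funct. Anal. 16 (1974), 101--121.

\bibitem{JP}
P.~E.~T. Jorgensen and S. Pedersen,
\emph{Dense analytic subspaces in fractal $L^2$-spaces},
J. Anal. Math. 75 (1998), 185--228.

\bibitem{LW}
J.-C. Liu and J.-J. Wang,
\emph{A class of spectral measures with $m$-alternate contraction ratios in
$\R$}, preprint, arXiv:2510.27322.

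\bibitem{LML}
J.~J. Luo, L. Mao, and J.-C. Liu,
\emph{Spectrality of alternating-sign Moran measures},
preprint, arXiv:2412.13427.

\bibitem{Strichartz}
R.~S. Strichartz,
\emph{Mock Fourier series and transforms associated with certain Cantor
measures}, J. Anal. Math. 81 (2000), 209--238.

\bibitem{Wu}
H.-H. Wu,
\emph{Spectral self-similar measures with alternate contraction ratios and
consecutive digits}, Adv. Math. 443 (2024), Paper No.~109585.

\bibitem{Zhou}
T. Zhou,
\emph{Spectrality of convolution and product measures: a block decomposition
approach}, preprint, arXiv:2610.33987.

\end{thebibliography}
\end{document}
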